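\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sp}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\rk}{{\rm rk}}
\newcommand{\secat}{{\sf secat}}
\newcommand{\TC}{{\sf TC}}
\newcommand{\eps}{\varepsilon}

\title{Topological complexity of lens spaces and space forms of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Motion planning in a lens space is governed by the sectional category of a circle bundle, which is usually much larger than the height of its Euler class. We find this sectional category up to an error of lower order. It follows that, for almost all $N$, an $N$-dimensional spherical space form with fundamental group $G\neq 1$ of odd order has topological complexity $2N-(p^2-1+o(1))\log_pN$, where $p$ is the smallest prime dividing $|G|$. In these dimensions the topological complexity of every finite complex with fundamental group $G$ is below $2N$ by a logarithmic amount. We also give an application to the parametrized topological complexity of sphere bundles.
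\end{abstract}

\maketitle

\section{Introduction}

A motion planning algorithm for a system with configuration space $X$ assigns a path to every pair of states. The topological complexity $\TC(X)$ of Farber \cite{F}, the sectional category of the path fibration $X^I\to X\times X$, measures how discontinuous such an algorithm has to be. Its parametrized version \cite{CFW} allows the configuration space to vary with external conditions.

Farber and Weinberger \cite{FW} bounded the parametrized topological complexity of a sphere bundle from below using the height of an Euler class, and from above using the sectional category of an auxiliary sphere bundle. Their bounds agree when the dimension of the base is small compared with that height. Outside this range one has to compute the sectional category of a sphere bundle by other means.

The same difficulty has kept the topological complexity of the lens spaces $L_q^{2n+1}=S^{2n+1}/(\Z/q)$ unknown. Extending the work \cite{FTY} on projective spaces, Gonz\'alez \cite{Go} related it to the existence of biequivariant maps of spheres, that is, to the sectional category of a circle bundle over $L_q^{2n+1}\times L_q^{2n+1}$. Let $p$ be an odd prime and let $s=s_p(n)$ be the exponent of $p$ in $\binom{2n}{n}$. Farber and Grant \cite{FG} proved that $\TC(L_p^{2n+1})\le 4n+1$, with equality if $s=0$. The integers with $s=0$ have density zero. Minowa \cite{Mi} recently obtained a general lower bound from Brown--Peterson cohomology, modelled on the nonimmersion theorem of Davis \cite{Da}. It is below $4n$ by roughly $2(p^2-1)s+2u(p+1)/(p-2)$, where $u$ is an implicitly defined integer between $0$ and $(p-1)s+2p-4$. As far as we know, the existing upper bounds for odd $q$ differ from $4n$ only by a bounded amount.

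In this article we prove upper and lower bounds which match asymptotically. For every $\eps>0$ there is a constant $C$ such that, for all $n\geq 1$,
\begin{equation}\label{intro1}
\left|\TC(L_p^{2n+1})-4n+2(p^2-1)s_p(n)\right|\ \le\ \eps\, s_p(n)+C\,\ell_p(n).
\end{equation}
Here $\ell_p(n)$ is the length of the longest run of equal digits of $n$ in base $p$. Typically $s_p(n)$ is about $\frac12\log_pn$, while $\ell_p(n)=O(\log\log n)$. Theorem \ref{main1} gives such an estimate for all lens spaces of odd order.

More generally, let $G\neq1$ be a group of odd order with cyclic Sylow subgroups, and let $p$ be the smallest prime dividing $|G|$. Theorem \ref{main2} says that, for almost all $N$, every spherical space form $X=S^N/G$ satisfies
\begin{equation}\label{intro2}
\TC(X)=2N-(p^2-1+o(1))\log_pN.
\end{equation}
The same holds for the Milnor constructions of $G$. Their topological complexity was studied in \cite{KM}, and the leading term $2N$ was found in \cite{Mi}. For an arbitrary finite $N$-dimensional complex with fundamental group $G$ we obtain an upper bound with half of the logarithmic term. Costa and Farber \cite{CF} discovered that the fundamental group $\Z/3$ lowers the bound $2N$ by one in most dimensions; the actual drop is thus unbounded.

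The upper bound comes from the stable cohomotopy Euler class. In \S\ref{secdiv} we show that this class is almost as divisible by $p$ as the corresponding binomial coefficients. In \S\ref{seccyc} we use the nilpotence theorem to show that highly divisible classes are controlled by cyclic subgroups of the fundamental group. These two facts are combined in \S\ref{secup}. The lower bound, in \S\ref{seclow}, uses the Euler class in complex cobordism at height two, as do \cite{Da} and \cite{Mi}. A new way of estimating this class removes the term involving $u$. The main theorems, and an application to parametrized topological complexity, are in \S\ref{secmain}.

We do not determine the exact value of $\TC$, and we do not treat groups of even order. The dependence of $C$ on $\eps$ comes from the nilpotence theorem and is not explicit.

\section{Sectional category and stable Euler classes}\label{secpre}

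In this section we fix notation and collect three preliminary lemmas.

The sectional category of a fibration is the least $k$ such that the base is covered by $k+1$ open sets admitting sections. By Schwarz \cite{S}, it is the least $k$ such that the $(k+1)$-fold fibrewise join has a section. For the unit sphere bundle $\dot\xi$ of a vector bundle $\xi$, this means that $(k+1)\xi$ has a nowhere zero section.

For a spectrum $E$ and a virtual vector bundle $\xi$ over $B$ we write
$$E^\xi(B)=[B^{-\xi},E],$$
where $B^{-\xi}$ is the Thom spectrum. This is the group of homotopy classes of sections of the fibrewise spectrum $S^\xi\wedge E$. The zero section of a vector bundle defines its {\it stable Euler class} $\gamma(\xi)\in\Sp^\xi(B)$, where $\Sp$ is the sphere spectrum. One has $\gamma(\xi\oplus\xi')=\gamma(\xi)\gamma(\xi')$. Any fibration has a stable Euler class: it is defined by the two poles of the fibrewise unreduced suspension, which takes the place of $S^\xi$.

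\begin{lemma}\label{euler}
Consider a fibration with $(k-1)$-connected fibre over a finite connected complex $B$, and let $\gamma$ be its stable Euler class.
\begin{enumerate}
\item[(A)] If $\dim B<2(k-1)$, then a section exists if and only if $\gamma=0$.
\item[(B)] If $\gamma$ pulls back to zero on a finite covering of degree prime to a prime $r$, then $\gamma$ vanishes after localization at $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (A) see \cite[\S3]{KW}, or \cite[\S1]{Cr} in the case of sphere bundles. In (B), pullback followed by transfer is multiplication by an element of $\Sp^0(B)$. This element is the degree of the covering plus a nilpotent, so it is invertible $r$-locally.
\end{proof}

The next lemma is a version for sectional category of an inequality of Dranishnikov \cite{Dra} for the Lusternik--Schnirelmann category; compare also \cite{FGLO}.

\begin{lemma}\label{join}
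Let $E\to B$ be a fibration over a finite simplicial complex. Suppose that the path components of the fibres are $(r-2)$-connected, $r\ge2$, and let $\hat B\to B$ be the covering formed by these components. If $\secat(\hat B\to B)\le t\le\dim B$, then
$$\secat(E\to B)\le t+\lfloor(\dim B-t)/r\rfloor.$$
\end{lemma}
\begin{proof}
Let $F_0,\dots,F_i$ be disjoint $(r-2)$-connected spaces. Inside the $(k+1)$-fold join of their union, let $J_k(F_0,\dots,F_i)$ be the union of the joins $F_{j_0}*\dots*F_{j_k}$ with $j_0\le\dots\le j_k$. We claim that it is $c(k,i)$-connected, where
$$c(k,i)=(k+1)r-2-i(r-1).$$
This is clear if $i=0$ or $k=0$. Otherwise the space is the union of $J_{k-1}(F_0,\dots,F_i)*F_i$ and $J_k(F_0,\dots,F_{i-1})$, which meet in $J_{k-1}(F_0,\dots,F_{i-1})$. By induction both pieces are $c(k,i)$-connected and their intersection is $(c(k,i)-1)$-connected. The claim follows.

Choose sections of $\hat B$ over an open cover $B_0,\dots,B_t$. They select subfibrations $E_j\to B_j$ with $(r-2)$-connected fibres. Subdivide $B$ and label each vertex by an index $j$ such that its closed star lies in $B_j$. Over each simplex, apply $J_k$ fibrewise to those $E_j$ whose indices occur as labels of its vertices. The resulting spaces are compatible with passage to faces, and they map to the $(k+1)$-fold fibrewise join of $E$. For $k=t+\lfloor(\dim B-t)/r\rfloor$ and $i\le t$ we have $c(k,i)\ge\dim B-1$. So a section can be constructed by induction over the simplices.
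\end{proof}

Until \S\ref{secmain} we fix an odd prime $p$, with valuation $\nu$, and write $s=s_p(n)$ and $\ell=\ell_p(n)\geq1$. By Kummer's theorem, $\nu\binom{i+j}{i}$ is the number of carries in the addition of $i$ and $j$ in base $p$. Both $s$ and $\ell$ are $O(\log n)$. The words ``almost all'' refer to a set of natural density one.

\begin{lemma}\label{digits}
{\rm (A)} If $i,j,h\ge0$ and $|i-n|,|j-n|\le p^h$, then $\left|\nu\binom{i+j}{i}-s\right|\le h+\ell+2$.

{\rm (B)} For almost all $n$ one has $s=(\frac12+o(1))\log_pn$ and $\ell=O(\log\log n)$.
\end{lemma}
\begin{proof}
(A) Put $t=h+\ell+2$ and consider the $\ell+1$ digits of $n$ in positions $h+1,\dots,t-1$. If they are all equal, they lie beyond the leading digit. Then $n<p^{h+1}$ and both valuations lie between $0$ and $h+2$. Otherwise the fractional part of $n/p^t$ is at distance at least $\frac12p^{-\ell-1}>p^{h-t}$ from each of $0,\frac12,1$. Hence $i$ and $j$ have the same digits as $n$ in positions $\ge t$, and the additions $i+j$ and $n+n$ have the same carry into position $t$. So only the first $t$ carries can differ.

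(B) For $n$ uniformly distributed in $[0,p^t)$, the carries in $n+n$ form a two-state Markov chain which changes state with probability $(p-1)/2p$. The first claim is the law of large numbers for this chain. The second holds because a run of length $j$ occurs with probability at most $tp^{1-j}$.
\end{proof}

We now introduce the circle bundle to be studied. Let $\lambda_1,\lambda_2$ be the coordinate characters of the torus $S^1\times S^1$ and let $\lambda=\lambda_1\otimes\bar\lambda_2$. The same letters denote the associated complex line bundles. For $q=p^e$ put
$$\Gamma=\Z/q\times\Z/q,\qquad M=(S^{2n+1}\times S^{2n+1})/\Gamma=L_q^{2n+1}\times L_q^{2n+1},$$
and let $\sigma(n,q)$ be the sectional category of the circle bundle $\dot\lambda$ over $M$. Thus $\sigma(n,q)$ is the least $k$ for which there is a $\Gamma$-map $S^{2n+1}\times S^{2n+1}\to S((k+1)\lambda)$. Restriction to a subgroup and a dimension count give
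\begin{equation}\label{trivial}
\sigma(n,p)\le\sigma(n,q)\le 2n+1.
\end{equation}

\section{Divisibility of the Euler class}\label{secdiv}

In ordinary cohomology the Euler class of $k\lambda$ is $(x-y)^k$, and its divisibility is read off from the binomial theorem. The aim of this section is a substitute for that argument in stable cohomotopy. All spectra in \S\S\ref{secdiv}--\ref{secup} are localized at $p$.

The Moore spectrum $\Sp/p^m$ has a unique unital multiplication. It is commutative, the Bockstein is a derivation, and it is associative for $m\ge2$; see \cite{O}. We shall not use associativity for $m=1$. Let $\rho:\Sp/p^{m+1}\to\Sp/p^m$ be the reduction and let $\iota:\Sp/p^m\to\Sp/p^{m+1}$ be the map of degree $p$ on the bottom cell. Since $\pi_1$ and $\pi_2$ of $\Sp/p^m$ vanish, a map into it from a Moore spectrum, or from a smash product of two, is determined by its effect on $H_0$. Hence $\rho$ is multiplicative and
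\begin{equation}\label{proj}
\iota\rho=p,\qquad \rho\iota=p,\qquad \iota^l(a)\cdot b=\iota^l(a\cdot\rho^lb).
\end{equation}

Fix integers $c\ge2$ and $D\ge2$, and let $T=\tau_{\le D}\Sp$ be the Postnikov truncation. For a space $Y$ over $B=\CP^\infty\times\CP^\infty$ put
$$R_m(Y)=\bigoplus_{\xi}(T\wedge\Sp/p^m)^\xi(Y),\qquad \xi\in\Z\lambda\oplus\Z\lambda_1\oplus\Z\lambda_2,$$
and write $R_m=R_m(B)$. For $m\geq2$ these are commutative graded rings. Indeed, the switch map on the sum of two copies of a complex line bundle is isotopic to the identity, so the coherence results of \cite{Du} apply without signs. We call a class {\it integral} if it comes from $T^\xi(Y)$. The Euler classes $\gamma,\gamma_1,\gamma_2$ of $\lambda,\lambda_1,\lambda_2$ are integral. An equation {\it holds in $R_m$} if it holds after reduction to $R_m$.

We shall use three properties of these rings.

\begin{enumerate}
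\item[(i)] For $m\ge2$, the $p$-th power of a homogeneous element $a\in R_m$ lifts to $R_{m+1}$. The obstruction is the mod $p$ reduction of the Bockstein of $a^p$, which vanishes by the derivation property.
\item[(ii)] Elements of $R_{m+1}$ which agree in $R_m$ have the same $p$-th power. Indeed, $\ker\rho=\iota^m(R_1)$ is killed by $p$, and it has square zero by (\ref{proj}).
\item[(iii)] If a homogeneous element $a\in R_c(Y)$ has zero image in mod $p$ cohomology, then $a^{c(D+1)}=0$. Indeed, $a^c$ vanishes in mod $p^c$ cohomology, so it lifts to $\tau_{\ge1}T\wedge\Sp/p^c$, and the product map $(\tau_{\ge1}T)^{\wedge(D+1)}\to T$ is null.
\end{enumerate}

The device of passing to $p$-th powers, used repeatedly below, is familiar from the work of Hopkins and Smith \cite{HS}.

\begin{lemma}\label{base}
There is a power $K\ge D$ of $p$, with $\log K=O(\log D)$ for fixed $p$ and $c$, and there are classes $U_0,V_0\in R_c$ of degrees $K(\lambda-\lambda_1)$ and $K(\lambda-\lambda_2)$, with the following properties.
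\begin{enumerate}
\item[(A)] $\gamma^K=\gamma_1^KU_0+\gamma_2^KV_0$ in $R_1$.
\item[(B)] Let $Z$ be a cyclic $p$-subgroup of the torus. If one of $\lambda,\lambda_1,\lambda_2$ is not faithful on $Z$, then the $K$-th power of its Euler class is zero in $R_c(BZ)$. If $\lambda$ and $\lambda_1$ are faithful on $Z$, then $U_0$ is integral in $R_c(BZ)$. If $\lambda$ and $\lambda_2$ are faithful, the same holds for $V_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $r\geq1$ the map $\tau_{<2r}\Sp\to\tau_{<r}\Sp$ is a square-zero extension of commutative ring spectra \cite[\S7.4.1]{Lu}, so its boundary map is a derivation. It follows that the $p^c$-th power of any class with coefficients in $\tau_{<r}\Sp\wedge\Sp/p^c$ lifts to $\tau_{<2r}\Sp\wedge\Sp/p^c$. For $r=1$ start with the Thom class in degree $\lambda-\lambda_1$ and with minus the Thom class in degree $\lambda-\lambda_2$. After $\lceil\log_2(D+1)\rceil$ steps we obtain lifts $U,V\in R_c$ of their $K_1$-th powers, where $K_1=p^{c\lceil\log_2(D+1)\rceil}$.

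Let $K_2$ be the least power of $p$ with $K_2\ge p^c\,c(D+1)$. Put $K=K_1K_2$, $U_0=U^{K_2}$ and $V_0=V^{K_2}$. The class $\gamma^{K_1}-\gamma_1^{K_1}U-\gamma_2^{K_1}V$ vanishes in mod $p$ cohomology. By (iii) its $K_2$-th power is zero, and this gives (A).

A character which is not faithful on $Z$ is a $p$-th power, so its mod $p$ Euler class is zero and (iii) applies. If $\lambda$ and $\lambda_1$ are faithful, a power map $S^{\lambda_1}\to S^\lambda$ of degree prime to $p$ is $Z$-equivariant. Dividing by its degree gives an integral class $\phi$ over $BZ$ which lifts the Thom class. By (iii), $(U-\phi^{K_1})^{c(D+1)}=0$ in $R_c(BZ)$. Since $p^c$ divides $\binom{K_2}{i}$ for $0<i<c(D+1)$, we get $U_0=\phi^K$. The argument for $V_0$ is the same.
\end{proof}

Using (i), choose $U_j,V_j\in R_{c+j}$ with $\rho U_{j+1}=U_j^p$ and $\rho V_{j+1}=V_j^p$. These classes are known to different precisions. To calculate with them we use the following rings, familiar from the ghost components of Witt vectors:
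$$W_j=\{F\in\Z[u,v]:\ \partial_uF\equiv\partial_vF\equiv0\bmod p^j\}.$$
The ring $W_j$ is spanned by the elements $p^l(u^av^{a'})^{p^{j-l}}$ with $0\le l\le j$, and it contains $(u+v)^{p^j}$. Define an additive map $\Psi_j:W_j\to R_{c+j}$ by
$$\Psi_j\big(p^l(u^av^{a'})^{p^{j-l}}\big)=\iota^l\big(U_{j-l}^aV_{j-l}^{a'}\big).$$
For a given monomial in $u,v$, the formulae for consecutive values of $l$ are consistent because $\iota\rho=p$. So $\Psi_j$ is well defined. It is a ring homomorphism, since (\ref{proj}) gives $\iota^l(f)\,\iota^{l'}(g)=p^l\iota^{l'}(\rho^{l'-l}f\cdot g)$ for $l\le l'$.

Define a second ring homomorphism $\Phi_j:W_j\to R_{c+j}$ by $\Phi_j(F)=\gamma_1^{Ka}\gamma_2^{Ka'}\Psi_j(F)$ when $F$ is an integer multiple of $u^av^{a'}$. From the definition,
\begin{equation}\label{compat}
\rho\,\Phi_{j+1}(F)=\Phi_j(F)\quad(F\in W_{j+1}),\qquad \Phi_{j+1}(pF)=\iota\,\Phi_j(F)\quad(F\in W_j).
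\end{equation}
The same relations hold for $\Psi$. In particular $\Psi_j(F)=F(U_0,V_0)$ in $R_c$.

\begin{lemma}\label{power}
For every $j\ge0$ one has $\gamma^{Kp^j}=\Phi_j\big((u+v)^{p^j}\big)$ in $R_{j+1}$.
\end{lemma}
\begin{proof}
For $j=0$ this is Lemma \ref{base}(A). Since $c\ge2$, both sides are defined in $R_{j+2}$. If they agree in $R_{j+1}$, their $p$-th powers agree in $R_{j+2}$ by (ii). In view of (\ref{compat}) this is the statement for $j+1$.
\end{proof}

\begin{theorem}\label{div}
Let $K\le k\le2n$, and put $\kappa=\lfloor k/K\rfloor-1$ and $b=\lceil(n+1)/K\rceil+1$. Suppose that $m\ge c$ and that $p^m$ divides $\binom{\kappa}{i}$ whenever $\kappa-b<i<b$. Then
\begin{equation}\label{relation}
\gamma^k=\gamma_1^{n+1}A_1+\gamma_2^{n+1}A_2\quad\text{in }R_m,
\end{equation}
where $A_1$ and $A_2$ become integral in $R_c(BZ)$ for every cyclic $p$-subgroup $Z$ of the torus.
\end{theorem}
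\begin{proof}
Write $\kappa=\sum\kappa_jp^j$ in base $p$ and put $\kappa(j)=\sum_{i\ge j}\kappa_ip^i$. Let $F_j$ be obtained from $(u+v)^{\kappa(j)}$ by deleting all terms divisible by $u^b$ or by $v^b$. Then $F_j=1$ for large $j$, and $F_j$ is obtained by the same deletion from
$$F_j'=F_{j+1}\cdot(u+v)^{\kappa_jp^j}.$$

We first show that the coefficients of $F_{j+1}$ have valuation at least $m-j$. Let $a+a'=\kappa(j+1)$ with $0\le a,a'<b$. Since $\kappa\le2b-2$, there are $i,i'\ge0$ with $i+i'=\kappa-\kappa(j+1)$, $a+i<b$ and $a'+i'<b$. Consider the identity
$$\binom{a+a'}{a}\binom{i+i'}{i}\binom{\kappa}{i+i'}=\binom{\kappa}{a+i}\binom{a+i}{a}\binom{a'+i'}{a'}.$$
The right side is divisible by $p^m$. On the left, the third factor is prime to $p$, and the second has valuation at most $j$ because $i+i'<p^{j+1}$. This gives the required bound.

Put $\Phi=\Phi_{m-1}$. We show by descending induction on $j$ that $F_j',F_j\in W_{m-1}$ and
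\begin{equation}\label{step}
\Phi(F_{j+1})\cdot\gamma^{K\kappa_jp^j}=\Phi(F_j')\quad\text{in }R_m.
\end{equation}
The ring $W_{m-1}$ is closed under deletion of terms, so it is enough to consider $F_j'$. For $j\ge m-1$ we simply apply Lemma \ref{power} with index $m-1$. For $j<m-1$ put $l=m-1-j$. The polynomial $F_{j+1}$ lies in $W_{m-1}$ and is divisible by $p^l$. Hence $F_{j+1}=p^lF$ with $F\in W_j$, and $F_j'\in p^lW_j\subset W_{m-1}$. By (\ref{compat}), the class $\Phi(F_{j+1})$ in $R_m$ is the image of $\Phi_j(F)$ under $\iota^l:R_{j+1}\to R_m$. By (\ref{proj}) we may therefore carry out the multiplication by $\gamma^{K\kappa_jp^j}$ in $R_{j+1}$. There Lemma \ref{power} applies, and (\ref{step}) follows.

The polynomial $F_0$ is divisible by $p^m$. So in $R_m$ we have $\Phi(F_0)\in\iota^{m-1}(pR_1)=0$. Adding up the equations (\ref{step}), multiplied by suitable powers of $\gamma$, gives
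$$\gamma^k=\sum_j\gamma^{k-K\kappa(j)}\,\Phi(F_j'-F_j)\quad\text{in }R_m.$$
Each monomial $u^av^{a'}$ of $F_j'-F_j$ has $a\ge b$ or $a'\ge b$. In the first case we take a factor $\gamma_1^{n+1}$ out of the corresponding term, and in the second a factor $\gamma_2^{n+1}$. This defines $A_1$ and $A_2$.

In $R_c$, each term of $A_1$ or $A_2$ is an integer times a monomial in $\gamma,\gamma_1,\gamma_2,U_0,V_0$. It contains $\gamma^K$, since $k-K\kappa\ge K$. If it contains $U_0$ then it contains $\gamma_1^K$, since $Kb-(n+1)\ge K$. Likewise $V_0$ is always accompanied by $\gamma_2^K$. By Lemma \ref{base}(B), each such term is zero or integral in $R_c(BZ)$.
\end{proof}

\section{Restriction to cyclic subgroups}\label{seccyc}

This section explains where the number $p^2-1$ comes from. It is independent of \S\ref{secdiv}.

A map has {\it Adams--Novikov filtration} at least $j$ if it is a composite of $j$ maps which become null after smashing with $MU$. We need the following form of the nilpotence theorem \cite{DHS}, due to Hopkins and Smith; see \cite[Theorem 3.30]{Ma} and \cite[Appendix B]{BHS}. Burklund \cite{Bu} used it to bound torsion in the stable stems.

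\begin{prop}\label{nil}
There is a function $f(d)=o(d)$ such that, for every connective $p$-local spectrum $E$, every element of $\pi_d(E)$ of Adams--Novikov filtration at least $f(d)$ is zero.
\end{prop}

By duality, a map from a finite spectrum of dimension at most $d$ to $\Sp$ is null if its filtration is at least $f(d)$.

Let $\Pi=\Z/p\times\Z/p$. In the Burnside ring of $\Pi$ consider the standard element
\begin{equation}\label{theta}
\theta=p-\sum_{Z}[\Pi/Z]+[\Pi/1],
\end{equation}
where $Z$ runs over the $p+1$ subgroups of order $p$. The virtual number of fixed points of a subgroup on $\theta$ is $p$ for $\Pi$ and $0$ for all proper subgroups. Hence $\theta^2=p\theta$, and $\theta$ restricts to zero on proper subgroups. We regard $\theta$ as an element of $\Sp^0(B\Pi)$. Multiplication by $[\Pi/Z]$ is then pullback to the corresponding covering followed by transfer.

\begin{lemma}\label{skeleton}
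For every $\eps>0$ there is $C$ such that $\theta^j$ vanishes on the $d$-skeleton of $B\Pi$ whenever
\begin{equation}\label{slope}
j\ \ge\ \Big(\frac1{2(p^2-1)}+\eps\Big)d+C.
\end{equation}
\end{lemma}
\begin{proof}
We begin in $MU^*(B\Pi)$. Let $e_\chi$ be the Euler class of a character $\chi$. For $\chi\neq1$ the circle bundle of $\chi$ fibres over a circle with fibre $B(\ker\chi)$. It is thus covered by two open sets on which $\theta$ vanishes. By the Gysin sequence, $e_\chi$ divides $\theta^2$.

Divide the $p$-series $[p](t)$ by $\prod_\chi(t-e_\chi)$, the product over all $p^2$ characters. The remainder has degree less than $p^2$ and vanishes at every $e_\chi$. So it is annihilated by the Vandermonde determinant $\delta$ of the $e_\chi$. Comparing coefficients of $t$ gives
$$\delta\cdot(p-z)=0,\qquad\text{where $z$ is a multiple of }\prod_{\chi\ne1}e_\chi.$$
Each factor $e_\chi-e_{\chi'}$ of $\delta$ is a unit times $e_{\chi/\chi'}$. Hence $\delta$ divides $\theta^{j_0}$, where $j_0=p^2(p^2-1)$. For every $a\ge1$ we get
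$$\theta^{j_0+a}=p^a\theta^{j_0}=z^a\theta^{j_0}\quad\text{in }MU^*(B\Pi).$$
Put $w=2(p^2-1)a$. The class $\alpha=\theta^{j_0+a}$ therefore vanishes in the $MU$-cohomology of the $(w-1)$-skeleton $Y'$ of $Y=B\Pi$.

Let $I$ be the fibre of $\Sp\to MU$. Then $\alpha$ extends to a map of decreasingly filtered spectra
$$(\Sigma^\infty Y_+\leftarrow\Sigma^\infty Y'_+\leftarrow0\leftarrow\cdots)\ \longrightarrow\ (\Sp\leftarrow I\leftarrow0\leftarrow\cdots).$$
Take its $r$-th smash power, with the product filtration. The $i$-th term of the source is given by the subcomplex $Y_i\subset Y^r$ of points with at least $i$ coordinates in $Y'$. Denote the target by $\Sp=I_0\leftarrow I_1\leftarrow\cdots$.

Each map $I_{i+1}\to I_i$ becomes null after smashing with $MU$. To see this, note that the filtered $MU$-module $(MU\leftarrow MU\wedge I)$ splits as the sum of the unit $(MU\leftarrow0)$ and $(0\leftarrow MU\wedge I)$. The product of the second summand with any filtered module $(E_i)$ has terms $(E_{i-1}/E_i)\wedge I$, with null structure maps. The structure maps of the unit are null as well.

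Consequently $\alpha^{\times r}$ has Adams--Novikov filtration at least $i$ on $Y_i$. A cellular approximation of the diagonal sends the $d$-skeleton of $Y$ into $Y_{r-\lfloor d/w\rfloor}$. By Proposition \ref{nil}, $\alpha^r$ vanishes on the $d$-skeleton if $r\ge d/w+f(d)$. So $\theta^j$ vanishes there if
$$j\ge(j_0+a)\Big(\frac{d}{2(p^2-1)a}+f(d)+1\Big).$$
It remains to fix a large $a$ and to use $f(d)=o(d)$.
\end{proof}

\begin{theorem}\label{cyclic}
Let a finite $p$-group $\Gamma$ act freely and cellularly on a finite complex $\tilde Y$. Let $\xi$ be a vector bundle over $Y=\tilde Y/\Gamma$, and suppose that $j$ and $d=\dim Y-\rk\,\xi\geq0$ satisfy {\rm(\ref{slope})}. If a class $a\in\Sp^\xi(Y)$ is divisible by $p^j$ and pulls back to zero on $\tilde Y/Z$ for every cyclic subgroup $Z\subset\Gamma$, then $|\Gamma|\cdot a=0$.
\end{theorem}
\begin{proof}
Let $a_H$ be the pullback of $a$ to $\tilde Y/H$. We prove $|H|\,a_H=0$ by induction on the subgroup $H$. For cyclic $H$ this holds by assumption. A noncyclic $p$-group $H$ maps onto $\Pi$, and we pull $\theta$ back to $\tilde Y/H$.

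Write $a_H=p^ja'$, so that $\theta a_H=\theta^{j+1}a'$. The first factor vanishes on the $d$-skeleton, and the second on the $(\rk\,\xi-1)$-skeleton. Hence the product vanishes on the skeleton of dimension $d+\rk\,\xi=\dim Y$, that is, $\theta a_H=0$. By (\ref{theta}), $pa_H$ is now a linear combination of transfers of classes $a_{H'}$ for proper subgroups $H'\subset H$. All of these are killed by $|H|/p$.
\end{proof}

\section{The upper bound}\label{secup}

\begin{theorem}\label{upper}
Let $q=p^e$. For every $\eps>0$ there is $C$ such that, for all $n\ge1$,
$$\sigma(n,q)\le2n-(p^2-1-\eps)\,s+C\ell.$$
\end{theorem}
\begin{proof}
Put $d=\lceil(p^2-1-\eps)s-C_1\ell\rceil$, where $C_1$ is a large constant. In view of (\ref{trivial}) we may assume that $d>0$ and that $n$ is large. We shall show that $k\lambda$ has a nowhere zero section over $M$ for $k=2n-d$.

Since $d=O(\log n)$, Lemma \ref{euler}(A) applies, and we have to prove $\gamma^k|_M=0$. The bundle $\lambda$ is trivial on the universal covering of $M$. By Lemma \ref{euler}(B) it is therefore enough to work $p$-locally.

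Use \S\ref{secdiv} with $c=2e$ and $D=\dim M-2k=2d+2$. Then $p^c=|\Gamma|$, and $T^{k\lambda}$ agrees with $\Sp^{k\lambda}$ on $M$ and on its coverings. Let $\kappa$ and $b$ be as in Theorem \ref{div}. If $\kappa-b<i<b$, then $Ki$ and $K(\kappa-i)$ are within $d+3K\le p^2K$ of $n$. Also $\nu\binom{\kappa}{i}=\nu\binom{K\kappa}{Ki}$. By Lemma \ref{digits}(A), these valuations are at least
$$m=s-\ell-\log_pK-4.$$
Recall that $\log K=O(\log D)$. If we take the constant $\eps$ of Lemma \ref{skeleton} small enough, and then $C_1$ large enough, the inequality (\ref{slope}) holds with $m-c$ and $D$ in place of $j$ and $d$, and $m\ge c$. Thus Theorem \ref{div} applies. We pull the relation (\ref{relation}) back to $B\Gamma$.

Up to homotopy, $M\to B\Gamma$ is the fibre product of the sphere bundles of $(n+1)\lambda_1$ and $(n+1)\lambda_2$. Regard it as an inclusion into the fibre product of the disc bundles. The classes $\gamma_1^{n+1}$ and $\gamma_2^{n+1}$ then have canonical integral lifts $\tau_1,\tau_2$ to the pair $(B\Gamma,M)$, namely the Thom classes. Hence
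$$g=\tau_1A_1+\tau_2A_2\in(T\wedge\Sp/p^m)^{k\lambda}(B\Gamma,M)$$
is a relative lift of the reduction of $\gamma^k$ modulo $p^m$.

Let $\beta_m:\Sp/p^m\to\Sigma\Sp$ be the integral Bockstein and let $\delta$ be the coboundary of the pair. We obtain a class $a\in T^{k\lambda}(M)$ with
\begin{equation}\label{witness}
p^ma=\gamma^k|_M,\qquad \delta a=\pm\beta_m(g).
\end{equation}
This is the usual chase in the $3\times3$ diagram formed by the sequence of the pair and multiplication by $p^m$. Explicitly, $g$ gives a nullhomotopy of $\gamma^k|_M$ modulo $p^m$, and $a$ is the resulting lift along multiplication by $p^m$.

We claim that $p^{m-c}a$ pulls back to zero on $M_Z=(S^{2n+1}\times S^{2n+1})/Z$ for every cyclic $Z\subset\Gamma$. We have $p^{m-c}\beta_m=\beta_c\rho^{m-c}$. By Theorem \ref{div} the class $\rho^{m-c}g$ is integral on $(BZ,M_Z)$, so its Bockstein is zero there. By (\ref{witness}), the pullback of $p^{m-c}a$ has zero coboundary, and so it comes from $T^{k\lambda}(BZ)$. A cyclic subgroup of $\Gamma$ acts freely on one of the two spheres. Thus $M_Z\to BZ$ factors through $S^{2n+1}/Z$, whose dimension is less than $2k$. The map $T^{k\lambda}(BZ)\to T^{k\lambda}(M_Z)$ is therefore zero, and the claim follows.

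Theorem \ref{cyclic}, applied to $p^{m-c}a$, now gives $\gamma^k|_M=|\Gamma|\cdot p^{m-c}a=0$.
\end{proof}

\section{The lower bound}\label{seclow}

We start with a lemma on polynomials. In this section $\Z_p$ denotes the $p$-adic integers and $g(t)=(t^{p-1}-1)/(t-1)$.

\begin{lemma}\label{residue}
Let $a,r\geq0$ and $b\ge1$. The number $p^{\lfloor\log_pb\rfloor}\binom{a}{r}$ is a $\Z_p$-linear combination of the coefficients of $t^r,t^{r-1},\dots,t^{r-p+2}$ in $(t-1)^ag(t)^b$.
\end{lemma}
\begin{proof}
Put $\omega=t^{-r-1}(t-1)^a$ and $L=\lfloor\log_pb\rfloor$. The $p-2$ roots $\zeta$ of $g$ lie in $\Z_p$. Modulo $p$ they are distinct from each other and from $0$ and $1$. Hence $\omega$ is a unit in $\Z_p[[t-\zeta]]$, and $p^L\int_\zeta^t\omega$ has integral coefficients modulo $(t-\zeta)^{b+1}$. By the Chinese remainder theorem there is $f\in\Z_p[t]$ of degree at most $(b+1)(p-2)+1$ such that $f(0)=f(1)=0$ and
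$$\omega f\equiv p^L\int_\zeta^t\omega\mod(t-\zeta)^{b+1}\qquad\text{for every }\zeta.$$
Then $p^L-(\omega f)'/\omega$ is a polynomial over $\Z_p$ of degree at most $(b+1)(p-2)$, and it is divisible by $g^b$. Thus
$$p^L\omega=(\omega f)'+\omega g^bf_1,\qquad f_1\in\Z_p[t],\quad\deg f_1\le p-2.$$
The lemma follows by taking residues at $t=0$.
\end{proof}

Let $\OO$ be the ring of Witt vectors of $\bar\F_p$, and put
$$\Lambda=\OO[x,y]/(x^{n+1},y^{n+1}),\qquad \Delta=xy(x^{p-1}-y^{p-1}),\qquad Q=p^2-1.$$

\begin{lemma}\label{level}
There is a series $S\in\OO[[x,y]]$, whose homogeneous part of lowest degree $S_0$ is a unit multiple of $\Delta^{p-1}$, with the following property. If $k\lambda$ has a nowhere zero section over $L_p^{2n+1}\times L_p^{2n+1}$, then $(x-y)^k\in(p-S)\Lambda$.
\end{lemma}
\begin{proof}
Let $\DD$ be the universal deformation ring, with Drinfeld level $p$ structure, of a formal group of height two over $\bar\F_p$. It carries a formal group law $F$ and a homomorphism $\phi$ from $(\Z/p)^2$ to the points of $F$ such that $[p]_F(t)$ is a unit times $\prod_v(t-\phi(v))$. By \cite[Proposition 4.3]{Dri}, $\DD$ is a complete regular local $\OO$-algebra of dimension two with parameters $x=\phi(1,0)$ and $y=\phi(0,1)$.

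Comparing coefficients of $t$, we see that $p$ is a unit times $\prod_{v\ne0}\phi(v)$. Since $\phi(a,b)\equiv ax+by$ modulo $(x,y)^2$, there is a series $S$ of the stated form with $p=S(x,y)$ in $\DD$. The surjection $\OO[[x,y]]/(p-S)\to\DD$ is an isomorphism, because both rings are regular of dimension two.

Now let $x,y$ denote the $MU$-Euler classes of $\lambda_1,\lambda_2$. The Gysin sequences of the circle bundles $L_p^{2n+1}\to\CP^n$ and $L_p^{2n+1}\times L_p^{2n+1}\to L_p^{2n+1}\times\CP^n$ show that
$$MU^*[x,y]/(x^{n+1},y^{n+1},[p](x),[p](y))$$
injects into $MU^*(L_p^{2n+1}\times L_p^{2n+1})$. The Euler class of $\lambda$ is a unit times $x-y$. So a nowhere zero section of $k\lambda$ forces $(x-y)^k=0$ in the displayed ring. This ring maps to $\DD/(x^{n+1},y^{n+1})=\Lambda/(p-S)$ by the homomorphism classifying $F$.
\end{proof}

\begin{theorem}\label{lower}
There is a constant $C$, depending only on $p$, such that for all $n\ge1$
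$$\sigma(n,p)\ge2n-(p^2-1)\,s-C\big(\ell+\log(s+1)\big).$$
\end{theorem}
\begin{proof}
For a positive integer $h$ put
$$H=h+\ell+2,\qquad m=3H,\qquad b=(p-1)\big(s+(p^2+1)m\big).$$
Take the least $h$ with $p^h\ge(p+1)b+p$. Then $h=O(\log(s+\ell+1))$. We may assume that $n$ is large. It suffices to show that $k\lambda$ has no nowhere zero section for
$$k=2n-(p+1)b-p.$$

Suppose that it has one. By Lemma \ref{digits}(A), $(x-y)^k\in p^a\Lambda$ with $a=\max(s-H,0)$. The ring $\Lambda$ is free over $\OO$ and $S$ is nilpotent in it. So Lemma \ref{level} says that the element
$$\sum_{j\ge0}p^{-j-1}S^j(x-y)^k\in\Lambda[1/p]$$
lies in $\Lambda$. Put $J=a+m-1$ and take the homogeneous component of degree $k+QJ$. We obtain
\begin{equation}\label{component}
(x-y)^kP\in p^{a+m}\Lambda,\qquad\text{where}\quad P=\sum_{i=0}^Jp^i\,[S^{J-i}]_{QJ}
\end{equation}
and the brackets denote the component of degree $QJ$.

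In a product of $J-i$ homogeneous parts of $S$ of total degree $QJ$, at most $Qi$ factors differ from $S_0$. Therefore
$$P=S_0^J\Big(1+\sum_{i\ge1}p^iP_i\,S_0^{-p^2i}\Big)$$
with polynomials $P_i$. Modulo $p^m$, the inverse of the expression in parentheses is a sum of the same shape with $i<m$. As $S_0$ is nonzero modulo $p$, it follows that $S_0^{J+p^2m}$ lies in the ideal $(P,p^m)$ of $\OO[x,y]$. We have $(p-1)(J+p^2m)\le b$. Hence (\ref{component}) and $(x-y)^k\in p^a\Lambda$ give
$$(x-y)^k\Delta^b\in p^{a+m}\Lambda.$$

This polynomial has degree $2n-p$. So its coefficients at $x^{n-j}y^{n-p+j}$, $0\le j\le p$, are divisible by $p^{a+m}$. These are the coefficients of $t^{n-b-j}$ in $(t-1)^{k+b}g(t)^b$. Lemmas \ref{residue} and \ref{digits}(A) now yield
$$a+m\le h+\nu\binom{k+b}{n-b}\le h+s+H.$$
But $a+m\ge s+2H>h+s+H$, a contradiction.
\end{proof}

\section{Topological complexity of space forms and of sphere bundles}\label{secmain}

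Throughout this section $G\ne1$ is a group of odd order whose Sylow subgroups are cyclic. Every group of odd order which acts freely on a sphere has cyclic Sylow subgroups. We now display the prime in the notation $s_p(n)$, $\ell_p(n)$.

The following comparison extends the one made by Gonz\'alez \cite{Go} for lens spaces.

\begin{prop}\label{compare}
Let $X$ be a finite connected complex of dimension $N\geq2$ with fundamental group $G$. Suppose that its universal covering $\tilde X$ is $(r-1)$-connected, $r\ge2$.
\begin{enumerate}
\item[(A)] Let $2n+1\ge N$ and $N+2\le t\le2N$. If $t\ge2\sigma(n,|P|)+1$ for every Sylow subgroup $P$ of $G$, then $\TC(X)\le t+\lfloor(2N-t)/r\rfloor$. In particular $\TC(X)\le t$ if $r=N$.
\item[(B)] Let $2n+1\le r$. If $p$ divides $|G|$ and $G$ retracts onto a Sylow $p$-subgroup, then $\TC(X)\ge2\sigma(n,p)$.
\end{enumerate}
\end{prop}
\begin{proof}
The components of the fibres of $X^I\to X\times X$ are $(r-2)$-connected, and they form the covering $\tilde X\times_G\tilde X\to X\times X$. This covering has sectional category at most $t$ if and only if there is a $(G\times G)$-map
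\begin{equation}\label{equiv}
\tilde X\times\tilde X\to G^{*(t+1)},
\end{equation}
where $G\times G$ acts on the join by left and right translations.

(A) For a Sylow subgroup $P$, obstruction theory gives $P$-maps $\tilde X\to S^{2n+1}$ and $S^{2\sigma+1}\to P^{*(t+1)}$, where $\sigma=\sigma(n,|P|)$. Together with the map $S^{2n+1}\times S^{2n+1}\to S^{2\sigma+1}$ they give a $(P\times P)$-map as in (\ref{equiv}). Thus the stable Euler class of the bundle over $X\times X$ with fibre $G^{*(t+1)}$ vanishes on the coverings corresponding to all the subgroups $P\times P$. It is zero by Lemma \ref{euler}(B). As $2N<2(t-1)$, Lemma \ref{euler}(A) gives a section. Now apply Lemma \ref{join}.

(B) A local section of the path fibration gives a local section of the covering. So a map (\ref{equiv}) exists for $t=\TC(X)$. Let $G\to P$ be the retraction and let $Z\subset P$ have order $p$. There is a $Z$-map $S^{2n+1}\to\tilde X$, and hence a $(Z\times Z)$-map $S^{2n+1}\times S^{2n+1}\to P^{*(t+1)}$. The target has dimension $t$, and $Z\times Z$ acts on it through a free action of its quotient by the diagonal. So it maps equivariantly to $S((\lfloor t/2\rfloor+1)\lambda)$. Therefore $\sigma(n,p)\le t/2$.
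\end{proof}

\begin{theorem}\label{main1}
Let $q>1$ be odd, and put
$$\delta(n)=\min_{p\mid q}\,(p^2-1)\,s_p(n),\qquad \ell(n)=\max_{p\mid q}\,\ell_p(n),$$
where $p$ runs over the prime divisors of $q$. For every $\eps>0$ there is $C=C(q,\eps)$ such that every lens space $L$ of dimension $2n+1\ge3$ with fundamental group $\Z/q$ satisfies
$$\left|\TC(L)-4n+2\delta(n)\right|\le\eps\,\delta(n)+C\,\ell(n).$$
\end{theorem}
\begin{proof}
We may assume that $n$ is large. Apply Proposition \ref{compare} with $r=N=2n+1$. For the upper bound use Theorem \ref{upper} at each prime dividing $q$, followed by part (A). If the resulting $t$ exceeds $2N$, use the general bound $\TC(L)\le2N$ instead. For the lower bound use part (B) and Theorem \ref{lower} at a prime which realizes the minimum $\delta(n)$.
\end{proof}

\begin{theorem}\label{main2}
Let $p$ be the smallest prime dividing $|G|$. There is a set of integers $N$ of density one along which the following holds, uniformly over all finite connected $N$-dimensional complexes $X$ with fundamental group $G$.
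\begin{enumerate}
\item[(A)] If $\tilde X$ is $(N-1)$-connected, then
$$\TC(X)=2N-(p^2-1+o(1))\log_pN.$$
This applies to all spherical space forms $S^N/G$ and to the Milnor construction $G^{*(N+1)}/G$.
\item[(B)] With no assumption on $\tilde X$,
$$\TC(X)\le2N-\Big(\frac{p^2-1}{2}-o(1)\Big)\log_pN.$$
\end{enumerate}
\end{theorem}
\begin{proof}
Let $q$ be a power of an odd prime $p'$. Theorems \ref{upper} and \ref{lower}, with (\ref{trivial}) and Lemma \ref{digits}(B), show that for almost all $n$
\begin{equation}\label{generic}
2\sigma(n,q)=4n-(p'^2-1+o(1))\log_{p'}n.
\end{equation}
For almost all $N$ this holds for both $n=\lfloor(N-1)/2\rfloor$ and $n=\lceil(N-1)/2\rceil$, and for all prime powers $q$ dividing $|G|$. The coefficient $(p'^2-1)/\log p'$ increases with $p'$. So Proposition \ref{compare}(A) applies with $t=2N-(p^2-1+o(1))\log_pN$. Taking $r=N$ gives the upper bound in (A), and taking $r=2$ gives (B).

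The Sylow subgroup for the smallest prime $p$ is cyclic, so it has a normal complement by Burnside's theorem. Thus $G$ retracts onto it. The lower bound in (A) follows from Proposition \ref{compare}(B) and (\ref{generic}).
\end{proof}

We end by returning to parametrized motion planning. In \cite[Example 20]{FW} Farber and Weinberger treated the sum of the canonical line bundle over $\CP^n$ and a trivial real line. There the height of the Euler class determines the answer to within one. Over a product of lens spaces the same construction behaves quite differently.

\begin{corollary}\label{param}
Let $q$ be a power of an odd prime $p$. Let $\xi=\lambda\oplus\mathbb R$, an oriented bundle of rank three over $M=L_q^{2n+1}\times L_q^{2n+1}$. For large $n$ the parametrized topological complexity of its unit sphere bundle is $\sigma(n,q)+1$ or $\sigma(n,q)+2$. Hence, for almost all $n$,
$$\TC[\dot\xi:\dot E\to M]=2n-\Big(\frac{p^2-1}{2}+o(1)\Big)\log_pn.$$
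\end{corollary}
\begin{proof}
Write $\sigma=\sigma(n,q)$. By \cite[Remark 13 and Lemma 21]{FW}, a complex summand $\lambda$ of $\xi$ gives $\TC[\dot\xi]\le\secat(\dot\lambda)+2=\sigma+2$.

Crabb \cite[\S2]{Cr} proved that $\TC[\dot\xi]\le k$ implies $\gamma(\zeta)^k=0$, where $\zeta$ is the vertical tangent bundle of $\dot E$. Along the section given by the trivial summand, $\zeta$ restricts to $\lambda$. So $\TC[\dot\xi]\le\sigma$ would imply $\gamma(\lambda)^\sigma=0$. Since $\sigma=2n-O(\log n)$, Lemma \ref{euler}(A) would then give a nowhere zero section of $\sigma\lambda$, contrary to the definition of $\sigma$. The last statement follows from (\ref{generic}).
\end{proof}

\begin{example}
Take $q=p$ in Corollary \ref{param}. The upper bound by dimension and connectivity used in \cite{FW} is $2n+3$. If $s_p(n)\geq\ell_p(n)+3$, then Lemma \ref{digits}(A) shows that the Euler class of $\lambda$ in integral cohomology has height less than $2n-p^{s_p(n)-\ell_p(n)-3}$. Thus, for almost all $n$, the lower bound given by this height falls short of the true value by at least $n^{1/2-o(1)}$, and the dimensional upper bound exceeds it by an amount of order $\log n$.
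\end{example}

\end{document}
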